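\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tO}{\widetilde O}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotics of relativistic densities]{Small- and large-distance asymptotics\\ for the density of relativistic Bohr atoms}
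\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics, at the nucleus and at infinity, of the total density of the bound states of the Chandrasekhar--Coulomb and Dirac--Coulomb operators, for all couplings up to and including the critical ones. This proves a conjecture of Frank and Merz. We also compute correction terms, which give the optimal rates of convergence.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Chandrasekhar--Coulomb operator}

Frank, Merz, Siedentop and Simon \cite{FMSS} showed that the electron density near the nucleus of a heavy Chandrasekhar atom is governed by the operator
$$
C_\kappa:=\sqrt{1-\Delta}-1-\kappa|x|^{-1}\quad\text{in } L^2(\R^3).
$$
We take its Friedrichs extension, which exists for $0<\kappa\le 2/\pi$. The object of interest is
$$
\rho_\kappa(x):=\one_{(-\infty,0)}(C_\kappa)(x,x)=\sum_j|\psi_j(x)|^2,
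$$
where $(\psi_j)$ is an orthonormal basis of eigenfunctions for the negative spectral subspace. Let $\eta_\kappa\in(0,1]$ solve $(1-\eta_\kappa)\tan\frac{\pi\eta_\kappa}2=\kappa$. Frank and Merz \cite[Theorem 1.1]{FM} recently proved that
\begin{equation}\label{eq:FM}
\rho_\kappa(x)\lesssim |x|^{-2\eta_\kappa}\one(|x|\le1)+|x|^{-3/2}\one(|x|>1).
\end{equation}
They conjectured \cite[Remark 1.2(d)]{FM} that $|x|^{2\eta_\kappa}\rho_\kappa$ and $|x|^{3/2}\rho_\kappa$ have positive, finite limits at zero and at infinity, respectively, and that the second limit equals the nonrelativistic one of Heilmann and Lieb \cite{HL}.

Our main theorem proves this conjecture and identifies the next terms. For $\lambda>0$ we put
$$
\Theta_\kappa(\lambda):=1+\frac{24\kappa^2-\frac12-9\sin\lambda}{\lambda^2}-\frac{9(2\pi)^{3/2}\kappa^2\sin(\lambda+\frac\pi4)}{\lambda^{5/2}}.
$$

\begin{theorem}\label{main}
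Let $0<\kappa\le2/\pi$. There are $A_\kappa,B_\kappa\in(0,\infty)$ such that, for every $\epsilon>0$,
\begin{equation}\label{eq:smallC}
\rho_\kappa(x)=A_\kappa|x|^{-2\eta_\kappa}-B_\kappa|x|^{1-2\eta_\kappa}+O(|x|^{1-\eta_\kappa-\epsilon})\quad\text{as } x\to0.
\end{equation}
Moreover, for every $\epsilon>0$,
\begin{equation}\label{eq:largeC}
\rho_\kappa(x)=\frac1{6\pi^2}\Big(\frac{2\kappa}{|x|}\Big)^{3/2}\Theta_\kappa\big(\sqrt{32\kappa|x|}\big)+O(|x|^{-3+\epsilon})\quad\text{as } |x|\to\infty.
\end{equation}
\end{theorem}

\begin{remark}
(a) The conjectured limits are thus $A_\kappa$ and $(2\kappa)^{3/2}/(6\pi^2)$. They are approached at the rates $O(|x|)$ and $O(|x|^{-1})$, and neither rate can be improved. Since $\rho_\kappa$ is continuous and positive away from the origin, the reverse of \eqref{eq:FM} holds as well.

(b) For $-\frac12\Delta-\kappa|x|^{-1}$, the role of $\Theta_\kappa$ is played by an asymptotic series in integer powers of $\lambda^{-1}$, which begins with $1-(\frac12+9\sin\lambda)\lambda^{-2}$; see \cite{HL}. So the leading shell oscillation is also unaffected by relativity. The term $24\kappa^2\lambda^{-2}$ is the relativistic correction to the phase space volume. The term of order $\lambda^{-5/2}$, which is of order $|x|^{-11/4}$ in the density, has no nonrelativistic counterpart.

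(c) We express $A_\kappa$ and $B_\kappa$ through the eigenfunctions in \eqref{eq:AB}, but have no closed form for them. We do not claim that the remainders in \eqref{eq:smallC} and \eqref{eq:largeC} are optimal.

(d) The two limits exist for all the fractional operators considered in \cite{FM}, in any dimension; see Theorem \ref{general}.
\end{remark}

\subsection{The Dirac--Coulomb operator}

For $0<\nu\le1$ let
$$
D_\nu:=-i\bm\alpha\cdot\nabla+\beta-\nu|x|^{-1}\quad\text{in } L^2(\R^3:\C^4)
$$
be the distinguished selfadjoint realization \cite{CP,ELS}, with the usual Dirac matrices. Put
$$
\rho^{\rm D}_\nu(x):=\Tr_{\C^4}\one_{[0,1)}(D_\nu)(x,x),\qquad \Sigma_\nu:=1-\sqrt{1-\nu^2}.
$$
By \cite[Theorem 1.3]{FM}, which sharpens \cite{MS}, this density obeys \eqref{eq:FM} with $\Sigma_\nu$ in place of $\eta_\kappa$.

\begin{theorem}\label{main2}
Let $0<\nu\le1$. There are $A^{\rm D}_\nu,B^{\rm D}_\nu\in(0,\infty)$ such that
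\begin{equation}\label{eq:smallD}
\rho^{\rm D}_\nu(x)=A^{\rm D}_\nu|x|^{-2\Sigma_\nu}-B^{\rm D}_\nu|x|^{1-2\Sigma_\nu}+O(|x|^{2-2\Sigma_\nu})\quad\text{as } x\to0.
\end{equation}
Moreover, for every $\epsilon>0$,
\begin{equation}\label{eq:largeD}
\rho^{\rm D}_\nu(x)=\frac1{3\pi^2}\Big(\frac{2\nu}{|x|}\Big)^{3/2}\Theta_\nu\big(\sqrt{32\nu|x|}\big)+O(|x|^{-3+\epsilon})\quad\text{as } |x|\to\infty.
\end{equation}
\end{theorem}

\begin{remark}
This confirms the optimality expected in \cite[Remark 1.4(c)]{FM}. It also shows that $\rho^{\rm D}_\kappa-2\rho_\kappa=O(|x|^{-3+\epsilon})$ at infinity for $\kappa\le2/\pi$.
\end{remark}

\subsection{Background and method}

The densities above are the limits in the strong Scott conjecture. This was proved in \cite{ILS} for nonrelativistic atoms and, for subcritical coupling, in \cite{FMSS,MS} for relativistic ones. Pointwise bounds on individual eigenfunctions of $C_\kappa$, for subcritical $\kappa$, are due to Jakubowski, Kaleta and Szczypkowski \cite{JKS}.

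Like \cite{JKS,FM}, we compare $C_\kappa$ near the origin with a homogeneous operator. The existence of the limit then rests on a theorem of Bogdan, Jakubowski, Kim and Pilarczyk \cite{BJKP}. The second term comes from the Mellin transform, which was applied to this operator by Herbst \cite{He}. The limit at infinity is a local Weyl law, and we prove it by rescaling.

Most of the work goes into the corrections at infinity, which are sensitive to waves reflected at the nucleus. Squaring the free operator leads to a Schr\"odinger operator whose Green function is given by a formula of Hostler and Pratt \cite{HP}. The error in this reduction is not small near the nucleus. We control it by a resolvent bound at the threshold, which we prove with Mourre's differential inequality \cite{Mo}. Threshold versions of that method appear in \cite{FS,Ri} for Schr\"odinger operators and in \cite{BG} for Dirac operators.

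\subsection*{Structure of this paper}
Section \ref{sec:limits} contains a short proof of the conjecture. The expansions at the origin are derived in Section \ref{sec:small} and those at infinity in Section \ref{sec:large}. Implicit constants may depend on the operator, and $X\sim Y$ stands for $X\lesssim Y\lesssim X$.

\section{Existence of the limits}\label{sec:limits}

\subsection{A generalization}

Let $d\in\N$ and $0<\alpha<\min\{2,d\}$. For $0<\re s<d-\alpha$ one has
\begin{equation}\label{eq:Phi}
(-\Delta)^{-\alpha/2}|y|^{-s-\alpha}=\frac{|y|^{-s}}{\Phi_d(s)},\qquad
\Phi_d(s):=\frac{2^\alpha\Gamma(\frac{s+\alpha}2)\Gamma(\frac{d-s}2)}{\Gamma(\frac s2)\Gamma(\frac{d-s-\alpha}2)},
\end{equation}
and on $(0,\frac{d-\alpha}2]$ the function $\Phi_d$ increases from zero to the sharp Hardy constant \cite{FLS}. Fix $\eta\in(0,\frac{d-\alpha}2]$, let $\kappa:=\Phi_d(\eta)$, and put
$$
T:=(1-\Delta)^{\alpha/2},\quad V(y):=\kappa|y|^{-\alpha},\quad C:=T-1-V,\quad L:=(-\Delta)^{\alpha/2}-V.
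$$
Here $C$ and $L$ are Friedrichs extensions, and $C+1\ge L\ge0$. Their form domain embeds compactly into $L^2_{\rm loc}$ \cite{FLS} and $V$ vanishes at infinity, so the negative spectrum of $C$ is discrete. Let $P:=\one_{(-\infty,0)}(C)$ and $\rho(x):=P(x,x)$.

\begin{theorem}\label{general}
The limit $\lim_{x\to0}|x|^{2\eta}\rho(x)$ exists in $(0,\infty)$, and
$$
\lim_{|x|\to\infty}|x|^{\alpha d/2}\rho(x)=\frac1{\Gamma(1+\frac d2)}\Big(\frac\kappa{2\pi\alpha}\Big)^{d/2}.
$$
\end{theorem}

We use three known results, all of which include the critical case. By \cite[Theorem 2.1]{FM},
\begin{equation}\label{eq:apriori}
\rho(x)^{1/2}\lesssim1+|x|^{-\eta}.
\end{equation}
By \cite{BGJP}, the heat kernel of $L$ is continuous for $x,y\ne0$, and
\begin{equation}\label{eq:heat}
e^{-tL}(x,y)\sim\Big(1+\frac{t^{\eta/\alpha}}{|x|^\eta}\Big)\Big(1+\frac{t^{\eta/\alpha}}{|y|^\eta}\Big)\min\Big\{t^{-d/\alpha},\frac t{|x-y|^{d+\alpha}}\Big\}.
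\end{equation}
By \cite[Theorem 1.1]{BJKP}, $\lim_{x\to0}|x|^\eta e^{-tL}(x,y)$ exists for $t>0$ and $y\ne0$. In view of \eqref{eq:heat}, this convergence also holds in $L^2(dy)$.

Elements of $\ran P$ lie in the domain of every power of $C$. By elliptic regularity they are smooth away from the origin. The closed graph theorem therefore gives vectors $P_x\in\ran P$, continuous in $x\neq0$, with
$$
u(x)=\langle P_x,u\rangle\quad(u\in\ran P),\qquad \rho(x)=\|P_x\|^2.
$$
The same argument applies to $D_\nu$. For $u\in\ran P$, the identity $Tu=(C+1+V)u$ holds in $\mathcal S'(\R^d)$, because \eqref{eq:apriori} and $\alpha+\eta<d$ allow one to remove a cut-off at the origin.

\subsection{Proof of Theorem \ref{general}}

For $u\in\ran P$ and $s\ge0$ let $u_s:=e^{sC}u$. Then $\|u_s\|\le\|u\|$, and hence $|u_s(y)|\le\rho(y)^{1/2}\|u\|$.

\medskip
\emph{Step 1. The limit at infinity.} Let $R:=|x|$ be large and $t:=R^\alpha$. The convolution kernel $k_s$ of $e^{-s(T-1)}$ is a radially decreasing probability density, by subordination. Differentiating its Fourier transform gives $\int|y|^{2n}k_s\,dy\lesssim_n(1+s)^n$. Since $\alpha<2$, it follows that, uniformly in $s\le t$,
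$$
\int|y|k_s(y)\,dy\lesssim R^{\alpha/2},\qquad \sup_{|y|\ge R/2}k_s(y)=O(R^{-\infty}).
$$
By Duhamel's formula,
$$
u(x)=e^\kappa(k_t*u_t)(x)+\int_0^te^{sV(x)}\int k_s(x-y)\big(V(y)-V(x)\big)u_s(y)\,dy\,ds.
$$
For $|y|\ge R/2$ we have $|V(y)-V(x)|\lesssim R^{-\alpha-1}|x-y|$. For $|y|<R/2$ we use \eqref{eq:apriori}. This yields
\begin{equation}\label{eq:duhamel}
\big\|P_x-e^\kappa Pe^{tC}k_t(\cdot-x)\big\|\lesssim R^{\alpha/2-1}\sup_{|y|\ge R/2}\rho(y)^{1/2}+O(R^{-\infty}).
\end{equation}

Consider the unitary map $(Uf)(y):=t^{d/4}f(x+t^{1/2}y)$. By Plancherel's theorem, $t^{d/4}Uk_t(\cdot-x)$ converges in $L^2$ to the kernel of $e^{\alpha\Delta/2}$. In particular, $\|k_t\|\lesssim t^{-d/4}$. Starting from \eqref{eq:apriori} and applying \eqref{eq:duhamel} finitely many times, we get $\rho(x)^{1/2}\lesssim t^{-d/4}$. Hence the right side of \eqref{eq:duhamel} is $o(t^{-d/4})$.

Next, $tUCU^*\to-\frac\alpha2\Delta-\kappa$ on the core $C_c^\infty(\R^d)$, and so in the strong resolvent sense. The function $E\mapsto\one_{E<0}\,e^E$ is bounded. Its only discontinuity is at zero, which is not an eigenvalue of the limit operator. Therefore $UPe^{tC}U^*$ converges strongly, and we obtain
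$$
t^{d/2}\rho(x)\to(2\pi)^{-d}\big|\{\xi:\tfrac\alpha2|\xi|^2<\kappa\}\big|,
$$
which is the claimed value.

\medskip
\emph{Step 2. The limit at the origin.} We have $C=L+\cM-1$, where
$$
\cM:=T-(-\Delta)^{\alpha/2}=\frac{\alpha}{2\Gamma(1-\frac\alpha2)}\int_0^\infty(1-e^{-\tau})\tau^{-1-\alpha/2}e^{\tau\Delta}\,d\tau
$$
is an average of Gaussian convolutions. Thus $\cM|y|^{-s}\lesssim|y|^{-s}$ for $0\le s<d$. By \eqref{eq:heat}, also $e^{-sL}(1+|y|^{-\eta})\lesssim1+|y|^{-\eta}$ for $s\le1$. From \eqref{eq:apriori} and
$$
u=e^{-tL}u_t-\int_0^te^{-sL}(\cM-1)u_s\,ds
$$
we conclude that
$$
\big\||x|^\eta P_x-Pe^{tC}\,|x|^\eta e^{-tL}(x,\cdot)\big\|\lesssim t\qquad\text{for } 0<|x|\le1,\ 0<t\le1.
$$
For fixed $t$, the second vector converges as $x\to0$. Since $t$ is arbitrary, $|x|^\eta P_x$ converges in $L^2$.

\medskip
\emph{Step 3. Positivity.} By Step 1, $P\ne0$. As $e^{-tC}$ preserves positivity, $C$ has a ground state $\psi\ge0$, with eigenvalue $E\ge-1$. Then $\psi=q*f$, where $q$ is the kernel of $T^{-1}$ and $0\le f:=(V+1+E)\psi\in L^1+L^\infty$. In particular, $\psi\gtrsim1$ on the unit ball.

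We have $0<q\lesssim|y|^{\alpha-d}$, and $q\sim|y|^{\alpha-d}$ for $|y|\le1$. So the integrable function $\cM q\lesssim|y|^{\alpha-d}$ is at most a multiple of $q$ plus a function in $L^1\cap L^\infty$. It follows that $\cM\psi\le K(\psi+1)$ for some $K>0$, and hence $(L+K)\psi\ge-K$. Consequently,
$$
\psi\ge e^{-tK}e^{-tL}\psi-K\int_0^te^{-sL}1\,ds.
$$
By \eqref{eq:heat}, $\liminf_{x\to0}|x|^\eta\psi(x)\ge c_1t^{\eta/\alpha}-c_2t^{1+\eta/\alpha}$ for $t\le1$, with $c_1>0$. The right side is positive for small $t$. \qed

\begin{remark}
By Bochner's relation, the part $C_{\kappa,\ell}$ of $C$ with angular momentum $\ell$, realized in $L^2(\R_+,r^{d+2\ell-1}dr)$, is the radial part of $C$ in dimension $d+2\ell$. In that dimension, the spherical means of $|x|^\eta P_x$ converge to a nonzero vector. Under the assumptions of \cite[Theorem 3.1]{FM}, therefore, $r^{2\eta}\one_{(-\infty,0)}(C_{\kappa,\ell})(r,r)$ has a positive, finite limit as $r\to0$. This gives the optimality for all $\ell$ conjectured in \cite[Remark 3.2(b)]{FM}.
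\end{remark}

\section{Small-distance expansions}\label{sec:small}

From now on $d=3$ and $\alpha=1$, so that $\Phi_3(s)=(1-s)\tan\frac{\pi s}2$ and $\eta=\eta_\kappa$.

\subsection{Proof of \eqref{eq:smallC}}

Choose $\psi_j(x)=\phi_j(|x|)Y_j(x/|x|)$, where $Y_j$ is a spherical harmonic of degree $\ell_j$ and mean square one. Since $\rho_\kappa$ is radial, $\rho_\kappa=\sum_j|\phi_j|^2$. Let $z_j$ be the eigenvalue of $C_\kappa+1$ belonging to $\psi_j$. We have $0<z_j<1$, because $C_\kappa+1\ge\cM>0$, and
\begin{equation}\label{eq:eigen}
\psi_j=T^{-1}(V+z_j)\psi_j.
\end{equation}
Let $\cK_\ell$ be the operator induced by $(-\Delta)^{-1/2}$ on radial factors in the channel $\ell$. By \eqref{eq:Phi} and Bochner's relation,
\begin{equation}\label{eq:Kl}
\cK_\ell\,r^{-s-1}=r^{-s}/\Phi_{3+2\ell}(s+\ell),\qquad-\ell<\re s<2+\ell.
\end{equation}

\emph{Step 1. Nonradial eigenfunctions.} Let $n:=(\sum_{\ell_j\ge1}|\phi_j|^2)^{1/2}$. The kernel of $e^{\tau\Delta}$ in the channel $\ell$ depends on $\ell$ only through the Bessel function $I_{\ell+1/2}$, so it is positive and decreasing in $\ell$. By subordination, the kernel of $T^{-1}$ in any channel $\ell\ge1$ lies between zero and the kernel of $\cK_1$. Minkowski's inequality and \eqref{eq:eigen} give
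\begin{equation}\label{eq:n}
n\le\cK_1Vn+\cK_1n.
\end{equation}
Put $\eta':=\min\{\eta,\frac34\}$. By \eqref{eq:FM}, $n\lesssim r^{-\eta}+r^{-\eta'}$, and so $\cK_1n\lesssim r^{1-\eta}+r^{1-\eta'}$.

The operator $\cK_1V$ multiplies $r^{-s}$ by $\kappa/\Phi_5(s+1)$. For $\eta'-1\le s\le1$ this factor is less than one, since
$$
\Phi_5(s+1)\ge\Phi_5(\eta')=\frac{3-\eta'}{2-\eta'}\,\Phi_3(\eta')>\kappa.
$$
(If $\eta'=\frac34$, note that $\Phi_5(\frac34)=\frac9{20}(1+\sqrt2)>1$.) Iterating \eqref{eq:n}, we find $n(r)\lesssim r^{1-\eta}$ for $r\le1$. Thus $n^2$ is part of the remainder in \eqref{eq:smallC}.

\medskip
\emph{Step 2. Radial eigenfunctions.} Regard $\phi:=(\phi_j)_{\ell_j=0}$ as an $\ell^2$-valued function, and let
$$
Z:=\diag(z_j),\qquad u:=\one_{r<1}\phi,\qquad h:=u-\cK_0(V+Z)u.
$$
By \eqref{eq:FM}, $\|u(r)\|\lesssim r^{-\eta}$. Hence $\|h(r)\|\lesssim r^{-2}$ for $r\ge\frac12$. For $r<\frac12$, equation \eqref{eq:eigen} gives
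$$
h=\big(T^{-1}-(-\Delta)^{-1/2}\big)(V+Z)u+T^{-1}\one_{r\ge1}(V+Z)\phi.
$$
The first operator has kernel $(|y|K_1(|y|)-1)/(2\pi^2|y|^2)$, whose gradient is $O(|y|^{-1})$. So $\|h'(r)\|\lesssim|\log r|$, and $h(r)=h(0)+O(r^{1-\epsilon})$.

Write $\tilde u(s):=\int_0^\infty u(r)r^{s-1}dr$. This is analytic for $\re s>\eta$, and $\|\tilde u(s)\|\lesssim(\re s-\eta)^{-1}$. The function $\tilde h$ is analytic in $-1<\re s<2$, except for at most a simple pole at $0$ with residue $h(0)$. For $\eta<\re s<2$, \eqref{eq:Kl} gives
\begin{equation}\label{eq:mellin}
\tilde u(s)-\tilde h(s)=\frac{\kappa\tilde h(s)+Z\tilde u(s+1)}{\Phi_3(s)-\kappa},
\quad\text{that is,}\quad
\tilde u(s)=\frac{\Phi_3(s)\tilde h(s)+Z\tilde u(s+1)}{\Phi_3(s)-\kappa}.
\end{equation}
To locate the zeros of the denominator, we use
$$
\Phi_3(1-w)=\frac2\pi\Big(1+2\sum_{k\ge1}\frac{w^2}{w^2-4k^2}\Big).
$$
The right side is real only if $w^2$ is real, and it is strictly decreasing in $w^2\in(-\infty,4)$. Thus $\eta$ is the only zero of $\Phi_3-\kappa$ with $-1<\re s\le\eta$.

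Since $\Phi_3(0)=0$, equation \eqref{eq:mellin} continues $\tilde u$ to $\re s>-1$, with poles at most at $\eta$ and $\eta-1$. By the bound on $\tilde u$, the pole at $\eta$ is at most simple, even in the critical case. If $c\in\ell^2$ is its residue, then the residue at $\eta-1$ is $Zc/(\Phi_3(\eta-1)-\kappa)$. Here $\Phi_3(\eta-1)=-(1-\eta)(2-\eta)/\kappa$.

We have $|\Phi_3(s)|\sim|\im s|$ as $|\im s|\to\infty$. Away from the poles, the numerator in the first identity in \eqref{eq:mellin} is bounded in closed substrips and square integrable on vertical lines. For $\re s>\eta-1$ this follows from the definitions and Plancherel's theorem, and for the remaining $s$ it follows from \eqref{eq:mellin} itself. So we may apply Mellin inversion to $u-h$ and move the contour to $\re s=-1+\epsilon$. We obtain
$$
\phi(r)=c\,r^{-\eta}-\frac{\kappa\,Zc}{\kappa^2+(1-\eta)(2-\eta)}\,r^{1-\eta}+O(r^{1-\epsilon}).
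$$
This proves \eqref{eq:smallC} with
\begin{equation}\label{eq:AB}
A_\kappa=\|c\|^2,\qquad B_\kappa=\frac{2\kappa\langle c,Zc\rangle}{\kappa^2+(1-\eta)(2-\eta)},\qquad c_j=\lim_{r\to0}r^\eta\phi_j(r).
\end{equation}
Theorem \ref{general} shows that $c\ne0$, so both constants are positive. \qed

\subsection{Proof of \eqref{eq:smallD}}

Let $\gamma_k:=\sqrt{k^2-\nu^2}$ and $r:=|x|$. We recall some facts from \cite[Section 4]{FM}. One has
$$
\rho^{\rm D}_\nu(x)=\sum_{k\in\mathbb Z\setminus\{0\}}\frac{|k|}{2\pi r^2}\sum_n|f_{n,k}(r)|^2,
$$
where $n\ge0$ if $k>0$ and $n\ge1$ if $k<0$. The function $f_{n,k}$ is $r^{\gamma_k}$ times an entire $\C^2$-valued function. With $E=E_{n,k}=(1+\nu^2/(n+\gamma_k)^2)^{-1/2}$, it solves
$$
rf'=(X+rY)f,\qquad X=\begin{pmatrix}k&\nu\\-\nu&-k\end{pmatrix},\quad Y=\begin{pmatrix}0&1+E\\1-E&0\end{pmatrix}.
$$
By \cite[Proposition 4.2]{FM}, $\sum_n|f_{n,k}(r)|^2\lesssim(K/\gamma_k)^{4\gamma_k}r^{2\gamma_k}$ for $|k|\ge2$ and some constant $K$. Since $\gamma_2\ge\gamma_1+1$, these channels contribute $O(r^{2-2\Sigma_\nu})$.

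Let $|k|=1$ and $\gamma:=\gamma_1$. Then $f_{n,k}=c_{n,k}r^\gamma\sum_{m\ge0}v_mr^m$. Here $v_0$ is the unit vector in the direction $(\nu,\gamma-k)$, and $v_m=(\gamma+m-X)^{-1}Yv_{m-1}$. The series converges uniformly in $E\in[0,1]$. Using $X^2=\gamma^2$, we compute
$$
\langle v_0,v_1\rangle=\frac{\langle v_0,(\gamma+1+X)Yv_0\rangle}{2\gamma+1}=-\nu\,\frac{2E+k}{2\gamma+1}.
$$
Hence, uniformly in $n$,
$$
|f_{n,k}(r)|^2=|c_{n,k}|^2r^{2\gamma}\Big(1-2\nu\,\frac{2E_{n,k}+k}{2\gamma+1}\,r+O(r^2)\Big).
$$
The density is finite at any small $r>0$, so $0<\sum_n|c_{n,k}|^2<\infty$. Also $2E_{n,k}+k>0$, since $E_{n,1}\ge0$ and $E_{n,-1}\ge2^{-1/2}$. Summing over $n$ and $k=\pm1$ gives \eqref{eq:smallD}. \qed

\section{Large-distance expansions}\label{sec:large}

\subsection{Reduction to a contour integral}

We treat the two models together and write $\kappa$ also for $\nu$. Let $D=D_0-V$ in $L^2(\R^3:\C^N)$, where
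$$
N=2,\ \ D_0=\diag(T,-T)\qquad\text{or}\qquad N=4,\ \ D_0=-i\bm\alpha\cdot\nabla+\beta.
$$
In the first case $D=(C_\kappa+1)\oplus(-(T+V))$, with Friedrichs extensions. The second summand is at most $-1$. So in both cases the density is $\rho(x):=\Tr_{\C^N}\one_{[0,1)}(D)(x,x)$, the interval $(-1,0)$ contains no spectrum, and
\begin{equation}\label{eq:algebra}
D_0^2=1-\Delta,\qquad\Tr_{\C^N}D_0=0.
\end{equation}

The domain of $D$ contains $H^1$, by Hardy's inequality, and it is invariant under dilations. In the first case this holds because $T-\sqrt{-\Delta}$ is bounded. In the second case the distinguished boundary condition, where one is needed, excludes the solution $r^{-\gamma_1}$ (the logarithmic solution if $\nu=1$); see \cite{CP,ELS}. This condition is dilation invariant.

Let $\Gamma$ be the polygonal path from $-\frac12$ to $1+i$ to $1$. For $z\in\Gamma\setminus\{1\}$ and $s>0$ put
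$$
t:=|z-1|,\quad p(s):=\Big(z^2-1+\frac{2\kappa z}s\Big)^{1/2},\quad S(s):=\int_0^sp(s')\,ds',\quad I(s):=\im S(s),
$$
where $\im p>0$. We extend these functions to $z=1$ by continuity.

On the vertical part of $\Gamma$ we have $p^2=2\kappa/s-t^2+2it(1+\kappa/s)$, so $0<\arg p^2<3\pi/4$. On the other part, $p^2/(1+1/s)$ stays in a compact subset of $\C\setminus[0,\infty)$. Indeed, for $c_1,c_2\ge0$ the equation
\begin{equation}\label{eq:quadratic}
z^2+c_1z-1=c_2
\end{equation}
has one positive root and one root in $(-\infty,-1]$, hence none in $\Gamma\setminus\{1\}$. It follows that, uniformly in $z$,
\begin{equation}\label{eq:p}
|p(s)|^2\sim t+\frac1s\quad(s>0),\qquad I(s)\sim s\im p(s)\sim\frac{ts^{3/2}}{(1+ts)^{1/2}}\quad(s\ge1).
\end{equation}

Throughout, $R:=|x|$ is large and $c$ denotes small positive constants. We write $\tO(Y)$ for a quantity that is $O(Y\log^nR)$ for some fixed $n$, uniformly in $z$. We also put
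$$
\lambda:=\sqrt{32\kappa R},\qquad t_*:=R^{-3/2}\log^2R,\qquad\sigma:=i\,\one(t\le t_*).
$$

\begin{theorem}\label{contour}
With $p=p(R)$ and $S=S(R)$,
\begin{align*}
\rho(x)=\frac N{4\pi^2}\im\int_\Gamma\bigg[&i\Big(z+\frac\kappa R\Big)\Big(p+\frac{\kappa^2}{2R^2p}+\frac{\kappa^2}{8R^4p^5}\Big)\\
&-\frac{\sigma e^{2iS}}{4R}\Big(1+\frac{(2\pi)^{3/2}\kappa^2e^{i\pi/4}}{\lambda^{1/2}}\Big)\bigg]dz+\tO(R^{-3}).
\end{align*}
\end{theorem}

\begin{proof}[Proof of \eqref{eq:largeC} and \eqref{eq:largeD} given Theorem \ref{contour}]
We have $(z+\kappa/R)\,dz=p\,dp$. At $z=-\frac12$ the number $p$ is imaginary, and at $z=1$ it equals $p_0:=\sqrt{2\kappa/R}=\lambda/(4R)$. So the imaginary part of the integral of the first line is
$$
\frac{p_0^3}3+\frac{\kappa^2p_0}{2R^2}-\frac{\kappa^2}{24R^4p_0^3}=\frac{p_0^3}3\Big(1+\frac{24\kappa^2-\frac12}{\lambda^2}\Big).
$$
For $z=1+it$ with $t\le t_*$, Taylor expansion gives $2S=\lambda+\frac{4iR}{3p_0}t+\tO(R^{-1/2})$. Hence
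$$
\frac1{4R}\int_\Gamma\sigma e^{2iS}dz=\frac1{4R}\int_0^{t_*}e^{2iS}dt=\frac{3p_0}{16R^2}\,e^{i\lambda}+\tO(R^{-3}).
$$
Since $\frac{3p_0}{16R^2}=\frac{p_0^3}3\cdot\frac9{\lambda^2}$, we obtain $\rho(x)=\frac{Np_0^3}{12\pi^2}\Theta_\kappa(\lambda)+\tO(R^{-3})$.
\end{proof}

Theorem \ref{contour} will follow from Propositions \ref{comparison} and \ref{evaluation}. Errors in the integrand are measured by
$$
\cE:=R^{-3}\,t^{-1/2}\,(t+R^{-3/2})^{-1/2},\qquad\text{for which}\quad\int_\Gamma\cE\,|dz|\lesssim R^{-3}\log R.
$$
Let $\Lambda:=\min\{R,1/\im p(R)\}$. By \eqref{eq:p}, $\Lambda\sim|p(R)|/(t+R^{-3/2})$ and
\begin{equation}\label{eq:errors}
R^{-3/2}e^{-cI(R)}+\frac{R^{-3}\Lambda}{|p(R)|}\lesssim\cE.
\end{equation}
If $t\le t_*$, then $R^{-3/2}=\tO(\cE)$. If $t>t_*$, then $e^{-cI(R)}=O(R^{-\infty})$.

\subsection{A resolvent bound at the threshold}

Let $\jy:=(1+|y|^2)^{1/2}$, $\|f\|_*:=\|\jy^{1/2}f\|$ and $\cA:=y\cdot\nabla+\frac32$. For $f\in L^2$ put
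$$
[f]^2:=\min\big\{t^{-1}\|f\|^2,\ \|f\|_*(\|f\|_*+\|\cA f\|_*)\big\},
$$
where the second entry may be infinite.

\begin{lemma}\label{lap}
For $z\in\Gamma\setminus\{1\}$ we have $|\langle f_1,(D-z)^{-1}f_2\rangle|\lesssim[f_1]\,[f_2]$. In particular, $1$ is not an eigenvalue of $D$.
\end{lemma}

\begin{proof}
Only $z=1+it$ with $0<t\le1$ requires an argument.

\emph{Step 1.} For $\re m>0$, let $D^{(m)}$ be obtained from $D$ by replacing $T$ with $\sqrt{m^2-\Delta}$, or $\beta$ with $m\beta$. This is a bounded perturbation of $D$, analytic in $m$. Put $K_m:=D^{(m)}-mz$. For $m=e^{i\epsilon}$ and $0\le\epsilon\le\frac12$ we claim that
\begin{equation}\label{eq:diss}
-\im K_m\gtrsim t+\epsilon\Pi,
\end{equation}
where $\Pi:=\diag(-\Delta T^{-2},1)$ or $\Pi:=\frac12(1-\beta)$, respectively.

In the Dirac case this is immediate. In the other case write $\sqrt{m^2+|\xi|^2}=X+iY$. Then $XY=\sin\epsilon\cos\epsilon$ and $X^2\ge\cos^2\epsilon+|\xi|^2/2$. Thus $0\le Y\le(1+|\xi|^2/2)^{-1/2}\sin\epsilon$, which gives \eqref{eq:diss}.

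In particular, $G_\epsilon:=mK_m^{-1}$ exists. Conjugation by the dilation $e^{\tau\cA}$ changes $m$ into $e^\tau m$ in $m^{-1}K_m$. Therefore $\partial_\epsilon G_\epsilon=i[\cA,G_\epsilon]$, as forms on the domain of $\cA$.

\emph{Step 2.} We show that $K_mu=f$ implies
\begin{equation}\label{eq:weight}
\|\jy^{-1/2}u\|^2\lesssim \Omega:=\langle u,\Pi u\rangle+t\|u\|^2+\|f\|_*^2.
\end{equation}
Let $u^\pm$ be the components of $u$ belonging to $\pm T$, or to $\beta=\pm1$. Clearly $\|u^-\|^2\le\Omega$. With $u_0:=T^{-2}u^+$ and $u_1:=u^+-u_0$, we have
$$
\|\nabla u_0\|^2+\|u_1\|^2=\|\nabla T^{-1}u^+\|^2\lesssim\Omega.
$$
In the Chandrasekhar case this is the definition of $\Pi$. In the Dirac case it follows from the equation $-i\bm\alpha\cdot\nabla u^+=f^-+(2m+imt+V)u^-$, since $T^{-1}V$ is bounded.

Now pair $K_mu=f$ with $u_0\in H^2$. The kinetic term is $\langle u_0,(\sqrt{m^2-\Delta}-m)u^+\rangle$ or $\langle-i\bm\alpha\cdot\nabla u_0,u^-\rangle$, and both are $O(\Omega)$. By Hardy's inequality, so is $\langle Vu_0,u_1\rangle$. We are left with
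$$
\|V^{1/2}u_0\|^2\lesssim\Omega+\|V^{1/2}u_0\|\,\|f\|_*,
$$
which proves \eqref{eq:weight}. The same argument applies to $K_m^*$. Together with \eqref{eq:diss}, this gives
\begin{equation}\label{eq:quad}
\|\jy^{-1/2}G_\epsilon f\|+\|\jy^{-1/2}G_\epsilon^*f\|\lesssim\epsilon^{-1/2}|\langle f,G_\epsilon f\rangle|^{1/2}+\|f\|_*.
\end{equation}

\emph{Step 3.} Let $f_1,f_2\neq0$ have finite $\|f_j\|_*$ and $\|\cA f_j\|_*$. Put
$$
\mu_j:=2+\frac{\|\cA f_j\|_*}{\|f_j\|_*},\qquad n_j:=\mu_j^{1/2}\|f_j\|_*,\qquad f^\epsilon:=\sum_{j=1,2}(1-\mu_j\epsilon)_+f_j,
$$
and $\varphi(\epsilon):=\langle f^\epsilon,G_\epsilon f^\epsilon\rangle$. By Step 1 and \eqref{eq:quad},
$$
|\varphi'(\epsilon)|\lesssim\big(\epsilon^{-1/2}|\varphi(\epsilon)|^{1/2}+n_1+n_2\big)\sum_j\mu_j^{1/2}n_j\one(\epsilon<1/\mu_j).
$$
Since $\varphi(\frac12)=0$, integration gives $\sup|\varphi|\lesssim(n_1+n_2)(\sup|\varphi|^{1/2}+n_1+n_2)$. Hence
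$$
|\langle f_1+f_2,(D-z)^{-1}(f_1+f_2)\rangle|\lesssim(n_1+n_2)^2.
$$
By polarization and homogeneity, $|\langle f_1,(D-z)^{-1}f_2\rangle|\lesssim n_1n_2$. This is the assertion if both minima are attained at the second entry. The other cases follow from $\|(D-z)^{-1}\|\le t^{-1}$ and
\[
\|(D-z)^{-1}f\|^2=\|(D-\bar z)^{-1}f\|^2=t^{-1}\im\langle f,(D-z)^{-1}f\rangle.\qedhere
\]
\end{proof}

\subsection{The Coulomb Green function}

We need Liouville--Green approximations (compare \cite[Chapter 6]{Ol}) for the equation
\begin{equation}\label{eq:ode}
f''+p^2f=0\quad\text{on }(0,\infty),
\end{equation}
uniformly in $z$. Put
$$
\omega:=\frac{p'}{2p}=-\frac{\kappa z}{2s^2p^2},\qquad\theta:=\frac{i(\omega^2-\omega')}{2p},\qquad h(s):=s^{-1/2}(1+ts)^{-3/2}.
$$
For $s\ge1$, \eqref{eq:p} gives
\begin{equation}\label{eq:theta}
\Big|\frac\omega p\Big|+\int_s^\infty|\theta|\lesssim h,\qquad\Big|\frac\theta p\Big|+\int_s^\infty\Big|\Big(\frac\theta p\Big)'\Big|\lesssim s^{-1/2}h.
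\end{equation}
Define the components $f_\pm$ of a solution by
$$
f=p^{-1/2}(f_++f_-),\qquad f'=ip^{1/2}(f_+-f_-)-\omega f.
$$
Then \eqref{eq:ode} becomes $f_\pm'=\pm ipf_\pm\pm\theta(f_++f_-)$.

\begin{lemma}\label{wkb}
For $z\in\Gamma\setminus\{1\}$ there are solutions $F,M$ of \eqref{eq:ode} with
$$
\tfrac i2(FM'-F'M)=F_+M_--F_-M_+=1
$$
and the following properties. The function $M$ is entire, and $|M|+|M'|\lesssim1$ on $[0,1]$. For $s\ge1$,
\begin{align*}
F_+&=e^{iS}(1+O(h)),&F_-&=e^{iS}\,O(s^{-1/2}h),\\
M_-&=e^{-iS}(1+O(h)),&M_+&=e^{-iS}\,O(s^{-1/2}h+e^{-cI}).
\end{align*}
If $t\le t_*$ and $1\le s\le R$, then $M_+=e^{-iS}\big(ie^{2iS}+\tO(s^{-1/2})\big)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $(F_+,F_-):=e^{iS}(X,Y)$, where
$$
X(s)=1-\int_s^\infty\theta\,(X+Y)\,ds',\qquad Y(s)=\int_s^\infty e^{2i(S(s')-S(s))}\theta\,(X+Y)\,ds'.
$$
The exponential has modulus at most one. So this Volterra system has a solution, and $X-1$ and $Y$ are $O(h)$. We integrate by parts in the second equation and use $(X+Y)'=-2ipY$ and \eqref{eq:theta}. This gives $|Y|\lesssim s^{-1/2}h+h^2\lesssim s^{-1/2}h$.

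\emph{Step 2.} Let $M$ first be the entire solution with $M(0)=0$ and $M'(0)=1$. Writing now $(M_-,M_+)=e^{-iS}(X,Y)$, we have
\begin{equation}\label{eq:XY}
X'=-\theta(X+Y),\qquad Y'=2ipY+\theta(X+Y).
\end{equation}
By Gronwall's lemma, the forward propagator of this system is uniformly bounded on $[1,\infty)$. Hence $X=X(\infty)+O(h)$. Duhamel's formula on $[s/2,s]$ gives $|Y|\lesssim e^{-cI}+h$. An integration by parts as in Step 1 improves this to $|Y|\lesssim e^{-cI}+s^{-1/2}h$.

The limit $X(\infty)$ is continuous in $z\in\Gamma$, including $z=1$. We show that it does not vanish. For $z\ne1$ it equals $F_+M_--F_-M_+$. If it were zero, then $M$ would decay exponentially and $\int|M'|^2=\int p^2|M|^2$. This is an equation of the form \eqref{eq:quadratic}, which is impossible.

We mark the case $z=1$ by an index $0$. Here $S_0=\sqrt{8\kappa s}$, and $M$ is a multiple of $\sqrt s\,J_1(S_0)$. By \eqref{eq:XY}, $X_0$ and $Y_0e^{-2iS_0}$ converge at the rate $s^{-1/2}$. The asymptotics $J_1(S_0)=(2/\pi S_0)^{1/2}(\cos(S_0-\frac{3\pi}4)+o(1))$ identify the limits:
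\begin{equation}\label{eq:bessel}
X_0(\infty)\ne0,\qquad Y_0e^{-2iS_0}=iX_0(\infty)+O(s^{-1/2}).
\end{equation}
By compactness, $|X(\infty)|\sim1$ on $\Gamma$.

\emph{Step 3.} Let $t\le t_*$ and $1\le s\le R$. Then $S-S_0=O(ts^{3/2})$ and $\theta-\theta_0=O(ts^{-1/2})$. So the pair $(X_0,Y_0e^{2i(S-S_0)})$ satisfies \eqref{eq:XY}, and the initial condition at $s=1$, up to errors $O(t)$. It therefore differs from $(X,Y)$ by $O(ts)=\tO(R^{-1/2})$. Taking $s=R$ gives $X(\infty)=X_0(\infty)+\tO(R^{-1/2})$. With \eqref{eq:bessel} we obtain $Y=iX(\infty)e^{2iS}+\tO(s^{-1/2})$. It remains to divide $M$ by $X(\infty)$.
\end{proof}

For $y\in\R^3$ we use the coordinates
$$
r:=|y|,\quad\delta:=|x-y|,\quad a:=\tfrac12(R+r+\delta),\quad b:=\tfrac12(R+r-\delta).
$$
Thus $0\le b\le R\le a$, $\delta=a-b$ and $r=a+b-R$. After integration over the azimuth, $dy=4\pi R^{-1}r\delta\,da\,db$. The formula of Hostler and Pratt \cite{HP} states that the function
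$$
g_x(y):=\frac{\Xi(a,b)}{2\pi\delta},\qquad\Xi(a,b):=\frac i2\big(F(a)M'(b)-F'(a)M(b)\big),
$$
satisfies
\begin{equation}\label{eq:green}
\tfrac12\big(-\Delta-p(|y|)^2\big)g_x=\delta_x\quad\text{in }\R^3\setminus\{0\},
\end{equation}
where $\delta_x$ is the unit mass at $x$. This can be checked from $\Xi(a,a)=1$, equation \eqref{eq:ode} and
$$
\delta\,\Delta\frac\Xi\delta=\frac{a(a-R)\Xi_{aa}+b(R-b)\Xi_{bb}}{r\delta}+\frac{R(a+b)-2ab}{r\delta^2}(\Xi_a+\Xi_b).
$$
The regular part $2\pi g_x(y)-\delta^{-1}$ is jointly continuous near the diagonal and locally bounded uniformly in $z$. Its value at $y=x$ is
$$
\cG:=\tfrac i2(F'M'+p^2FM)(R).
$$

By Lemma \ref{wkb} and \eqref{eq:p},
\begin{equation}\label{eq:Xi}
|\Xi(a,b)|\lesssim(a/b)^{1/4}e^{I(b)-I(a)}.
\end{equation}
In the \emph{near region} $\delta\le R/2$ we have $a\sim b\sim r\sim R$, and so
\begin{equation}\label{eq:near}
|g_x|\lesssim\delta^{-1}e^{-c\delta\im p(R)},\qquad\int_{\delta\le R/2}|g_x|^2dy\lesssim\Lambda.
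\end{equation}
In the \emph{far region} $\delta\ge cR$ we have $\delta\sim a\sim R+r$ and $I(a)-I(b)\gtrsim I(a)$. Since $b\le\min\{r,R\}$ and $a-R\le r$, we get for $s\ge1$
\begin{equation}\label{eq:far}
\int_{\delta\ge cR,\ r\sim s}|g_x|^2dy\lesssim\frac{s^{5/2}}{R^{1/2}(R+s)}\,e^{-cI(R+s)}.
\end{equation}
Fix a smooth radial function $0\le\chi\le1$ with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. Summing \eqref{eq:far} over dyadic $s$ and using \eqref{eq:near} and \eqref{eq:errors}, we find
\begin{equation}\label{eq:weighted}
\|\jy^{-3/2}\chi g_x\|^2\lesssim\cE,\qquad\|\jy^{-1}\chi g_x\|^2\lesssim R^{-1}.
\end{equation}

\subsection{Comparison of the resolvents}

Put
$$
J:=\int_R^\infty\!\!\int_0^R\frac{\chi(r)^2\,\Xi(a,b)^2}{r\delta}\,db\,da,\qquad\text{so that}\quad\int V^2\chi^2g_x^2\,dy=\frac{\kappa^2J}{\pi R}.
$$

\begin{proposition}\label{comparison}
We have
$$
\rho(x)=\frac N{4\pi^2}\im\int_\Gamma\Big(\Big(z+\frac\kappa R\Big)\cG+\frac{\kappa^2z}RJ\Big)dz+\tO(R^{-3}).
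$$
\end{proposition}

\begin{proof}
\emph{Step 1. Commutator bounds.} Let $Q:=\frac12([D_0,V]-V^2)$. If $v$ vanishes on the unit ball, then
\begin{equation}\label{eq:Q}
\begin{gathered}
\|Qv\|\lesssim\|\jy^{-2}v\|,\qquad\|Qv\|_*\lesssim\|\jy^{-3/2}v\|,\\
\|\cA Qv\|_*\lesssim\|\jy^{-3/2}v\|+\|\jy^{-1/2}\nabla v\|.
\end{gathered}
\end{equation}
To see this, write $V=V_1+V_2$ with $V_1$ smooth and $V_2$ supported in $|y|\le\frac12$. The operator $[D_0,V_1]-V_1^2$ has a symbol $q$ with $|\partial_y^j\partial_\xi^kq|\lesssim\jy^{-2-|j|}\langle\xi\rangle^{-|k|}$. So it obeys \eqref{eq:Q} by the standard calculus \cite[Sections 18.4--18.6]{Ho}. The remaining part of $2Qv$ is $-V_2D_0v$. Here $V_2,\cA V_2\in L^2$, and the kernel of $D_0$ is smooth and exponentially decaying off the diagonal. This proves \eqref{eq:Q}.

Let $e$ run through the standard basis of $\C^N$. If $v\in H^2$ is scalar and vanishes on the unit ball, then
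\begin{equation}\label{eq:double}
\Big|\sum_e\langle D_0\bar ve,[D_0,V]ve\rangle\Big|\lesssim\|\jy^{-3/2}v\|^2.
\end{equation}
In the Dirac case the sum is $4\int v\,\nabla v\cdot\nabla V=-2\int v^2\Delta V=0$. In the other case it is
$$
2\int(Tv)\,[T,V]v=\int v\,[T,[T,V_1]]v-2\int V_2(Tv)^2,
$$
and the symbol of the double commutator obeys the above estimates with $\jy^{-3}$ in place of $\jy^{-2}$.

\medskip
\emph{Step 2. An approximate solution.} Let $\phi$ be a smooth probability density supported within distance one of $x$. All bounds below are uniform in $\phi$. Put
$$
v:=\int\chi g_{x'}\,\phi(x')\,dx',\quad w:=\int w_{x'}\,\phi(x')\,dx',\quad w_{x'}:=-\tfrac12[\Delta,\chi]g_{x'}.
$$
By \eqref{eq:green}, $v\in H^2$ and $\frac12(-\Delta-p(|y|)^2)v=\phi+w$. The function $w_{x'}$ is supported in $1\le r\le2$. Interior elliptic estimates, \eqref{eq:far} and \eqref{eq:errors} give
\begin{equation}\label{eq:w}
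\|w_{x'}\|_{H^1}^2\lesssim\cE.
\end{equation}
Let $W:=z+V$, $u_e:=\frac12(D_0+W)ve$ and $u_e':=\frac12(D_0+\overline W)\bar ve$. These vectors lie in $H^1$, and \eqref{eq:algebra} gives
$$
(D-z)u_e=\phi e+f_e,\qquad(D-\bar z)u_e'=\phi e+f_e',
$$
where $f_e:=we+Qve$ and $f_e':=\bar we+Q\bar ve$. Therefore
\begin{equation}\label{eq:born}
\langle\phi e,(D-z)^{-1}\phi e\rangle=\langle\phi e,u_e\rangle-\langle u_e',f_e\rangle+\langle f_e',(D-z)^{-1}f_e\rangle.
\end{equation}
When the first two terms are summed over $e$, everything linear in $D_0$ drops out by \eqref{eq:algebra}. What remains is
$$
\frac N2\int\phi Wv-\frac N2\int Wv\Big(w-\frac12V^2v\Big)-\frac14\sum_e\langle D_0\bar ve,[D_0,V]ve\rangle.
$$
By \eqref{eq:weighted}, \eqref{eq:double} and \eqref{eq:w}, this equals
\begin{equation}\label{eq:twoterms}
\frac N2\Big(\int\phi Wv+\frac z2\int V^2v^2\Big)+O(\cE).
\end{equation}

\medskip
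\emph{Step 3. The last term in \eqref{eq:born} is $\tO(\cE)$.} We shall write $\chi g_x=\sum_jv_j$, with convergence in $L^2$, in such a way that $\sum_j[Qv_je]\lesssim\cE^{1/2}\log R$. The same bounds hold for $x'$ in place of $x$ and for the complex conjugates. The claim then follows from Lemma \ref{lap}, \eqref{eq:w} and averaging in $x'$.

If $v_j$ is supported where $r\sim s$, then \eqref{eq:Q} gives
\begin{equation}\label{eq:piece}
[Qv_je]^2\lesssim\min\big\{t^{-1}s^{-4}\|v_j\|^2,\ s^{-3}\|v_j\|^2+s^{-2}\|v_j\|\|\nabla v_j\|\big\}.
\end{equation}
We use a smooth partition of unity which is dyadic in $r$ in the far region and dyadic in $\delta$ in the near region. Gradients are estimated by
$$
\|\nabla(\zeta g_x)\|^2\le\int\big(|p(r)|^2\zeta^2+|\nabla\zeta|^2\big)|g_x|^2,
$$
which follows from \eqref{eq:green} for real cut-offs $\zeta$ supported away from $0$ and $x$.

For a far piece with $r\sim s$, \eqref{eq:far} and the second entry in \eqref{eq:piece} give
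$$
[Qv_je]^2\lesssim\frac{(1+ts)^{1/2}}{R^{1/2}(R+s)}e^{-cI(R+s)}\lesssim\frac R{R+s}\,\cE.
$$
Here we used $(ts)^{1/2}\lesssim1+I(s)$ and \eqref{eq:errors}.

For a near piece with $\delta\sim l\le R$, we have $\|v_j\|^2\lesssim l$ by \eqref{eq:near}. The first entry in \eqref{eq:piece} is then $O(t^{-1}R^{-4}l)$. If $t\ge R^{-3/2}$, this is $O(\cE l/R)$. If $t<R^{-3/2}$, then $\|\nabla v_j\|^2\lesssim l(R^{-1}+l^{-2})$, so the second entry is $O(R^{-3/2})$. The geometric mean of the two entries is then $O(\cE\sqrt{l/R})$.

Summing the square roots over dyadic $s\ge1$ and $l\le R$ gives the required bound.

\medskip
\emph{Step 4. Conclusion.} Since $1$ is not an eigenvalue, the spectral theorem gives
$$
\sum_e\langle\phi e,\one_{[0,1)}(D)\phi e\rangle=\frac1\pi\im\int_\Gamma\sum_e\langle\phi e,(D-z)^{-1}\phi e\rangle\,dz.
$$
We insert \eqref{eq:twoterms} and Step 3. The singular part $(2\pi|y-x'|)^{-1}$ of $g_{x'}(y)$ contributes to $\int\phi Wv$ an affine function of $z$ with real coefficients. Its integral along $\Gamma$ is real, so it can be dropped. Now let $\phi$ concentrate at $x$. The left side tends to $\rho(x)$. On the right side we use dominated convergence, which is justified by \eqref{eq:weighted} and the boundedness of the regular part.
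\end{proof}

\subsection{Evaluation of the two terms}

In this subsection $p$, $S$, $\omega$ and $h$ without argument are evaluated at $R$. We abbreviate $p_a:=p(a)$, $S_a:=S(a)$, and similarly for $b$.

\begin{proposition}\label{evaluation}
Uniformly in $z\in\Gamma\setminus\{1\}$,
\begin{align}
\cG&=ip+\frac{i\omega^2}{2p}+\sigma\omega e^{2iS}+\tO(\cE),\label{eq:G}\\
J&=\frac i{2Rp}-\sigma\Big(\frac\pi2\Big)^{3/2}\frac{e^{i\pi/4}e^{2iS}}{(2\kappa R)^{1/4}}+\tO(R\cE).\label{eq:J}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1. Proof of \eqref{eq:G}.} In terms of components,
$$
\cG=ip(1+2F_-M_+)+\omega(F_+M_+-F_-M_-)+\frac{i\omega^2}{2p}(F_++F_-)(M_++M_-).
$$
We insert Lemma \ref{wkb}. If $t\le t_*$, then $|p|\sim h\sim R^{-1/2}$ and $|\omega|\sim R^{-1}$, so the error is $\tO(R^{-3/2})$. If $t>t_*$, the error is bounded by a multiple of $|p|R^{-1/2}h^2\sim R^{-2}(1+tR)^{-5/2}\lesssim\cE$.

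\medskip
\emph{Step 2.} In $J$ we may replace $\Xi$ by
$$
\Xi_0:=\frac{(p_a+p_b)e^{i(S_a-S_b)}+\sigma(p_a-p_b)e^{i(S_a+S_b)}}{2p_a^{1/2}p_b^{1/2}},
$$
which also obeys \eqref{eq:Xi}. Suppose first that $t>t_*$. Then the far region contributes $O(R^{-\infty})$. In the near region Lemma \ref{wkb} gives $|\Xi^2-\Xi_0^2|\lesssim he^{-c\delta\im p}$. The resulting error is $O(h\Lambda/R)$, which is $O(R\cE)$ by \eqref{eq:errors} and $h\lesssim(R|p|)^{-1}$.

If $t\le t_*$, then Lemma \ref{wkb} gives $\Xi^2-\Xi_0^2=\tO((a/b)^{1/2}(1+b)^{-1/2})$. The near region contributes $\tO(R^{-1/2})$. So does the far region, because $r\gtrsim1+a-R$ on the support of $\chi$ and
$$
\int_0^R\frac{db}{\sqrt{b(1+b)}}\int_R^\infty\frac{da}{\sqrt a\,(1+a-R)}\lesssim R^{-1/2}\log^2R.
$$
For these $t$ we have $R^{-1/2}=\tO(R\cE)$, as required.

Since $p_a^2-p_b^2=-2\kappa z\delta/(ab)$, expanding $\Xi_0^2$ gives $J=J_++\sigma^2J_--\sigma J_\circ+\tO(R\cE)$, where
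$$
J_\pm:=\iint\frac{\chi^2}{r\delta}\,\frac{(p_a\pm p_b)^2}{4p_ap_b}\,e^{2i(S_a\mp S_b)}\,db\,da,\qquad
J_\circ:=\iint\frac{\kappa z\,\chi^2e^{2iS_a}}{r\,ab\,p_ap_b}\,db\,da.
$$

\medskip
\emph{Step 3. The near part of $J_+$.} Let $\zeta$ be a smooth function of $\delta/R$ which equals one near zero and has sufficiently small support. Substitute $a=R+\mu\delta$ and $b=R-(1-\mu)\delta$, with $0\le\mu\le1$. The part of $J_+$ localized by $\zeta$ becomes
$$
\int_0^1\!\!\int_0^\infty H\,e^{2i(S_a-S_b)}\,d\delta\,d\mu,\qquad H:=\frac{\zeta\,(p_a+p_b)^2}{4r\,p_ap_b}.
$$
We have $H=1/R$ at $\delta=0$, and $|H|+R|\partial_\delta H|\lesssim R^{-1}$. The derivative $\partial_\delta(S_a-S_b)=\mu p_a+(1-\mu)p_b$ is of size $|p|$, and its own derivative is $O(|p|/R)$. One integration by parts in $\delta$ gives
$$
\frac i{2Rp}+O\Big(\frac\Lambda{R^2|p|}\Big)=\frac i{2Rp}+O(R\cE).
$$
This proves \eqref{eq:J} for $t>t_*$. From now on let $t\le t_*$.

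\medskip
\emph{Step 4. The far part of $J_+$, and $J_-$.} Up to constant factors, these integrals are
$$
\iint\frac{\chi^2k_\pm}{r\,p_a}\,\partial_be^{2i(S_a\mp S_b)}\,db\,da,
$$
where
$$
k_+:=\frac{1-\zeta}\delta\Big(1+\frac{p_a}{p_b}\Big)^2,\qquad k_-:=\frac1\delta\Big(1-\frac{p_a}{p_b}\Big)^2.
$$
Let $\|\cdot\|_{\rm BV}$ denote the sum of the supremum norm and the total variation. As functions of $b\in(0,R)$,
$$
\|\chi^2/r\|_{\rm BV}\lesssim(1+a-R)^{-1},\qquad\|k_\pm\|_{\rm BV}\lesssim a^{-1}.
$$
In the far region, the second bound follows from $\delta\sim a$, $|p_a/p_b|\lesssim1$ and $|\partial_b(p_a/p_b)|\lesssim(Rb)^{-1/2}$. For $k_-$ in the near region, we use in addition $|1-p_a/p_b|\lesssim\delta/R$. Since $|p_a|\gtrsim a^{-1/2}$, integration by parts in $b$ bounds both integrals by a multiple of
$$
\int_R^\infty\frac{da}{\sqrt a\,(1+a-R)}=\tO(R^{-1/2}).
$$

\medskip
\emph{Step 5. The integral $J_\circ$.} Its integrand is $O(r^{-1}(ab)^{-1/2})$. This majorant has integral $O(1)$, of which the set $r\le2$ contributes $O(R^{-1/2})$. Moreover, $z/p_b=(b/2\kappa)^{1/2}(1+\tO(R^{-1/2}))$. So we may drop $\chi$ and integrate explicitly in $b$. With $u:=a-R$ and $\tau(u):=S_a-S$, we obtain
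$$
J_\circ=\sqrt{2\kappa}\,e^{2iS}\int_0^\infty\frac{\arctan\sqrt{R/u}}{\sqrt u\;a\,p_a^2}\,e^{2i\tau}\tau'\,du+\tO(R^{-1/2}).
$$
We claim that, as a function of $u\in(0,\infty)$,
\begin{equation}\label{eq:BV}
\bigg\|\frac{\arctan\sqrt{R/u}}{\sqrt u\;a\,p_a^2}-\frac\pi{2Rp^{3/2}\sqrt\tau}\bigg\|_{\rm BV}\lesssim R^{-1/2}.
\end{equation}
For $u\ge R$ this holds for each term separately. Indeed, $|ap_a^2|\sim1+ta$, $|\tau'|\lesssim\re\tau'$ and $\re\tau\gtrsim R^{1/2}$ there.

For $\xi:=u/R\le1$, write $\arctan\sqrt{R/u}=\frac\pi2-\arctan\sqrt\xi$. The functions $ap_a^2$ and $\tau/(pu)$ are smooth in $\xi$ and of size one, uniformly in $R$ and $t$. At $\xi=0$ they equal $Rp^2$ and $1$. Hence the singularities of the two terms cancel, and their difference has the form $R^{-1/2}(\sqrt\xi\,\varphi_1(\xi)+\varphi_2(\xi))$ with $\varphi_1,\varphi_2$ bounded in $C^1[0,1]$. This proves \eqref{eq:BV}.

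By \eqref{eq:BV} and an integration by parts, we may replace the first function by the second in the integral, at the cost $O(R^{-1/2})$. The path $\tau$ runs to infinity in the first quadrant, so Cauchy's theorem gives $\int\tau^{-1/2}e^{2i\tau}d\tau=\sqrt{\pi/2}\,e^{i\pi/4}$. Since $p=\sqrt{2\kappa/R}\,(1+\tO(R^{-1/2}))$, we arrive at
$$
J_\circ=(\pi/2)^{3/2}(2\kappa R)^{-1/4}e^{i\pi/4}e^{2iS}+\tO(R^{-1/2}).
$$
This proves \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contour}]
We insert Proposition \ref{evaluation} into Proposition \ref{comparison}. In $\omega^2=\kappa^2z^2/(4R^4p^4)$ we replace $z^2$ by $1$, and in front of $i/(2Rp)$ we replace $z$ by $z+\kappa/R$. Each replacement changes the integrand by $O(R^{-3}|p|^{-1})=O(\cE)$. In the terms containing $\sigma$ we have $z=1+O(R^{-1})$ and $\omega=-1/(4R)+\tO(R^{-3/2})$. Finally, $(2\kappa R)^{1/4}=\lambda^{1/2}/2$. This gives the integrand in the theorem up to $\tO(\cE)$, and the integral of this error is $\tO(R^{-3})$.
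\end{proof}

The proofs of Theorems \ref{main} and \ref{main2} are now complete.

\end{document}
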